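\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tcolorbox}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\vbl}{\mathsf{vbl}}
\newcommand{\assoc}{\mathsf{assoc}}
\newcommand{\pll}{\poly\log\log n}

\title{Distributed Lov\'asz Local Lemma with Small Messages\\ under a Polynomial Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under a polynomial criterion, the constructive Lov\'asz Local Lemma (LLL) can now be solved in $\pll$ rounds of the LOCAL model. In the CONGEST model, Halld\'orsson, Maus, and Peltonen reached this running time for disjoint variable set LLLs and for LLLs of low risk. They require polylogarithmic degrees and the much stronger criterion $p<d^{-\Theta(\log\log n)}$.

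We solve both classes in $\pll$ CONGEST rounds under a criterion that is polynomial in the degrees and the load. The degrees may be arbitrarily large, and no conditional probabilities are computed. The main tool is a black-box method that amplifies the success probability of a local algorithm on shattered components of large diameter. We also show that algorithms which, like ours, only test events need $\log^{1/3-o(1)}n$ rounds if the LLL has no additional structure.
\end{abstract}

\section{Introduction}

The Lov\'asz Local Lemma (LLL) \cite{EL75} guarantees that unlikely bad events can all be avoided if each depends on few others. Its constructive version is complete for locally checkable problems of sublogarithmic randomized complexity \cite{CP19}, and it underlies many distributed algorithms for coloring and splitting graphs. It requires $\Omega(\log\log n)$ rounds \cite{BFH16}. With unbounded messages, Flin, Ghaffari, Halld\'orsson, Maus, and Nolin \cite{FGHMN26} recently matched this bound up to a polynomial. With bounded messages, such running times have required very small degrees or far smaller event probabilities, even for structured instances.

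\begin{tcolorbox}
We show that a polynomial criterion suffices, at all degrees, for both classes of LLLs solved in CONGEST by Halld\'orsson, Maus, and Peltonen \cite{HMP24}.
\end{tcolorbox}

\paragraph{The setting.}
An LLL consists of independent random variables and bad events. Each event has probability at most $p$ and shares variables with at most $d$ others. Variables and events are hosted by the nodes of an $n$-node network of maximum degree $\Delta$, at most $l$ per node. In each round a node sends a message to each neighbor. Messages are unbounded in LOCAL and have $O(\log n)$ bits in CONGEST.

\paragraph{The known CONGEST solvers.}
The paper \cite{HMP24} introduced \emph{simulatable} LLLs, in which nodes can quickly test events and compare conditional probabilities. It solves simulatable \emph{disjoint variable set} LLLs and simulatable binary LLLs of \emph{low risk} in $\pll$ rounds, provided that $d,\Delta\le\poly\log n$, $l\le\poly d$, and $p<d^{-\Theta(\log\log n)}$. To our knowledge, these conditions have not been relaxed since.

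\subsection{Our Contributions: LLL Solvers}

\begin{tcolorbox}
Both classes can be solved in $\pll$ CONGEST rounds whenever $p\le 1/\poly(d,\Delta,l)$ (formal statement in Theorem~\ref{thm:main}).
\end{tcolorbox}

This contains both CONGEST theorems of \cite{HMP24} and strengthens them in three ways.
\begin{itemize}
\item \emph{The criterion does not depend on $n$.} It reads $p\le d^{-O(1)}$ in the usual case $\Delta,l\le\poly d$. In the parameter range of \cite{HMP24}, if parallel tests need no short identifiers, $7pd^2\le1$ suffices for the first class and $7pd^6\le1$ for the second. These are weaker than even the LOCAL criterion $p<d^{-14}$ of that paper.
\item \emph{The degrees and the load need not be polylogarithmic.}
\item \emph{Fewer primitives are needed.} Events are only tested on full assignments.
\end{itemize}
The improvement comes from a result that is not specific to the LLL.

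\begin{tcolorbox}
On a shattered graph, a fast, locally checkable algorithm with short messages and at most $1/4$ expected errors per component can be made to succeed with high probability in $n$, in $\pll$ rounds (formal statement in Theorem~\ref{thm:amp}).
\end{tcolorbox}

\subsection{Our Contributions: Applications and a Lower Bound}

In sampling problems, the criterion of \cite{HMP24} costs a factor $\log\log n$ in the quality of the solution. We remove this factor. For example, any graph of minimum degree $\delta$ can be partitioned into $\Omega(\delta/\log\Delta)$ dominating sets in $\pll$ CONGEST rounds (Corollary~\ref{cor:app}). In general, this number of sets is optimal up to a constant \cite{FHKS02}.

We do not solve arbitrary LLLs in CONGEST. Theorem~\ref{thm:lower} shows that no algorithm that accesses the events only through tests can do so in $\pll$ rounds, under any polynomial criterion. The question remains open for algorithms that use more information about the events.

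\subsection{Further Related Work}

General LLLs admit algorithms with $O(\log^2 n)$ and $O(\log n)$ rounds \cite{MT10,CPS17}. Faster LOCAL algorithms were found for small degrees and for resilient instances \cite{FG17,GHK18,RG20,Dav23}, and then for all instances with $pd^{1000}<1$ \cite{FGHMN26}. The last algorithm evaluates conditional probabilities under many retractions in large neighborhoods. In CONGEST, Maus and Uitto \cite{MU21} treat bounded-range instances of very small degree, and \cite{HMN22} treats vertex splitting. The solvers of \cite{HMP24} are used for $\Delta$-coloring in \cite{HM24}.

Our pre-shattering rules are those of \cite{HMP24}. We analyze them by counting trees, following Beck and Alon \cite{Bec91,Alo91}. Fixing random bits along a network decomposition is due to \cite{GHK18}; see also \cite{RG20,MU21}. Parallel executions on small components appear in \cite{Gha19,HMN22,HMP24}. Selecting a good candidate with geometrically growing sampling effort goes back to Grossman and Moshkovitz \cite{GM16}, and Leucci and Liu \cite{LL18} analyze a knockout tournament of this kind. We add an exponential moment bound that composes over many simultaneous tournaments, and a second decomposition that makes the bound applicable.

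\paragraph{Notation.}
We write $\log$ for $\log_2$, and $N^k(S)$ for the nodes within distance $k$ of $S$. \emph{With high probability} (w.h.p.) means with probability $1-n^{-a}$ for any desired constant $a$. We assume that $n$ is sufficiently large.

\subsection{Outline}
Section~\ref{sec:def} has the definitions, and Section~\ref{sec:overview} states the two main theorems. Section~\ref{sec:solver} reduces both LLL classes to a post-shattering problem, which Section~\ref{sec:post} solves. Sections~\ref{sec:app} and~\ref{sec:lower} contain the applications and the lower bound.

\section{Distributed LLL (Definitions)}\label{sec:def}

\subsection{Instances and Networks}

We follow the model of \cite{HMP24}. An LLL has a set $\cV$ of independent variables and a set $\cB$ of $n^{O(1)}$ bad events. An event $\cE$ is determined by the variables $\vbl(\cE)$. The dependency graph $H$ joins events that share a variable and has maximum degree at most $d\ge2$. The network $G$ has maximum degree at most $\Delta\ge2$. A map $\ell$ assigns a \emph{host} node to each event and variable, and no node hosts more than $l$ of them. The \emph{locality} is a constant $\nu\ge1$ such that $\dist_G(\ell(\cE),\ell(x))\le\nu$ for all $x\in\vbl(\cE)$. The nodes know these parameters and can sample the variables they host. They must output values that avoid all events.

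To \emph{retract} a variable is to make it unset. For a partial assignment $\psi$, the probability $\Pr(\cE\mid\psi)$ is taken over fresh values of the unset variables.

\begin{definition}[\cite{HMP24}]
In a \emph{disjoint variable set LLL with bound $p$}, the variables are partitioned into $\cV_1$ and $\cV_2$. Each event has the form $\cE=\cE_1\cap\cE_2$, where $\cE_i$ is determined by $\vbl(\cE)\cap\cV_i$ and $\Pr(\cE_i)\le p$.
\end{definition}

\begin{definition}[\cite{HMP24}]
Let each possible value of each variable be declared black or white. An LLL has \emph{risk $p$} if each event $\cE$ comes with an event $\assoc(\cE)\supseteq\cE$ on the same variables such that
\begin{itemize}
\item $\Pr(\assoc(\cE))\le p$, and
\item $\Pr(\cE\mid\psi)\le p$ whenever $\psi$ is obtained from an assignment avoiding $\assoc(\cE)$ by a retraction that includes all white variables of $\cE$ or no black variable of $\cE$.
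\end{itemize}
\end{definition}

The original definition of risk is the case of binary variables. We call $\cE_1$, respectively $\assoc(\cE)$, the \emph{auxiliary event} of $\cE$.

\subsection{Testable LLLs (CONGEST)}

We use two operations. In a \textsc{Test}, every variable has a value, and every event learns whether it holds. In an \textsc{Or}, every event has a bit and every variable learns the OR over its events, or the same with the roles exchanged.

\begin{definition}\label{def:test}
An LLL is \emph{testable} if each of the following takes $\pll$ CONGEST rounds.
\begin{enumerate}
\item One \textsc{Or}, and one \textsc{Test} of the auxiliary events, if there are any.
\item A batch of $\lceil\log n\rceil$ parallel \textsc{Test} or \textsc{Or} operations on any set of events and their variables. Here one may assume that these events and variables have \emph{short IDs}: identifiers of $O(\log(\Delta l\log n))$ bits that are unique within distance $4\nu$ in $G$.
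\end{enumerate}
It is \emph{freely testable} if item 2 holds without short IDs.
\end{definition}

Every simulatable LLL in the parameter range of \cite{HMP24} is testable. In that range short IDs have $O(\log\log n)$ bits, and their min-aggregation implements \textsc{Or}. Their primitive \emph{Evaluate} decides whether $\Pr(\cE\mid\psi_i)\le\alpha\Pr(\cE\mid\varphi)$ for $O(\log n)$ assignments $\psi_i$. With full $\psi_i$, empty $\varphi$, and $\alpha=1$, this is a batch of tests. As in their paper, short IDs are supplied only to the part of the instance on which a batch is run.

\section{Technical Overview and Main Theorems}\label{sec:overview}

\subsection{The Two Classes of LLLs}

\begin{theorem}\label{thm:main}
Consider a testable LLL that is a disjoint variable set LLL with bound $p$, in which case let $r=0$, or that has risk $p$, in which case let $r=2$. It can be solved w.h.p.\ in $\pll$ CONGEST rounds under either of the following conditions:
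\begin{enumerate}
\item[(a)] $17\,p\,d^{\,r+2}\,l\,\Delta^{10\nu+1}\le1$;
\item[(b)] $7\,p\,d^{\,2r+2}\le1$, the LLL is freely testable, and $d,\Delta,l\le\poly\log n$.
\end{enumerate}
\end{theorem}

The CONGEST theorems of \cite{HMP24} assume $l\le d^{c_l}$, $\Delta\le\log^c n$, and
\[
p<d^{-(r+2+c_l)-(12\nu+4)c\log\log n}\le \big(d^{\,r+2}\,l\,\Delta^{12\nu+4}\big)^{-1}.
\]
Since $\Delta^{2\nu+3}\ge32$, all of their instances satisfy (a).

\subsection{Post-shattering by Amplification}

An induced subgraph $F$ of $G$ is \emph{shattered} if each of its components is covered by $\poly\log n$ balls of $F$ of constant radius. Both bounds are known to the nodes. A component can have logarithmic diameter, so its nodes have no time to agree on one of several parallel executions. The algorithm of \cite{HMP24} therefore fixes variables along a network decomposition. It loses a factor $d^2$ in the event probabilities for each of the $\Theta(\log\log n)$ colors, and this is the source of its criterion.

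We instead fix the random bits of an algorithm, and we lose only a constant factor over all colors together.

\begin{definition}
In a \emph{local experiment} of radius $T$ on $F$, every node independently draws a private seed of arbitrary size. Whether a node \emph{rejects} is a function of the seeds within distance $T$ of it in $F$. The experiment has \emph{batch cost} $\tau$ if, given any $\lceil\log n\rceil$ vectors of seeds, all nodes can learn in $\tau$ rounds on which of the vectors they reject. Each node is given only its own seeds.
\end{definition}

For example, a $T$-round algorithm with $b$-bit messages that ends by checking its output has batch cost $O(bT)$.

\begin{theorem}\label{thm:amp}
Consider a local experiment of radius $T$ and batch cost $\tau$ on a shattered graph. Suppose that the expected number of rejecting nodes in each component is at most $1/4$. Then seeds on which no node rejects can be found w.h.p.\ in $\poly(T,\tau,\log\log n)$ CONGEST rounds.
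\end{theorem}

The proof is the method of conditional expectations, with expectations replaced by samples. A cluster can afford only $\log n\cdot\pll$ samples, which causes three difficulties.

First, a high probability guarantee calls for about $\log n$ candidate seeds, and for about $\log n$ samples to judge each one. A knockout tournament avoids the product of the two. Second, the sampling errors of $\poly\log n$ clusters add up. We therefore bound an exponential moment of the winner's cost, and this bound multiplies over clusters without loss. Third, an outcome too rare to be sampled may make many nodes reject and dominate the expectation. We prevent this by counting the rejecting clusters of an additional decomposition in place of the rejecting nodes. This count has light tails however the seeds have been fixed so far.

\section{Low-Risk and Disjoint Variable Set LLLs}\label{sec:solver}

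This section proves Theorem~\ref{thm:main}, using Lemmas~\ref{lem:post} and~\ref{lem:MT} from the next section.

\paragraph{Algorithm.} We start with the pre-shattering rules of \cite{HMP24}.
\begin{itemize}
\item \textbf{Disjoint variable sets ($r=0$).} Sample $\cV_1$ and leave $\cV_2$ unset. \emph{Mark} $\cE$ if $\cE_1$ holds.
\item \textbf{Low risk ($r=2$).} Sample all variables, and \emph{mark} $\cE$ if $\assoc(\cE)$ holds. Retract all variables of marked events. Then every event that lost a variable in this step retracts its white variables.
\end{itemize}
Let $\psi$ be the resulting partial assignment. Let $L$ be the set of \emph{live} events, those within $H$-distance $r$ of a marked event. Both are computed with item 1 of Definition~\ref{def:test}.

\begin{lemma}\label{lem:pre}
Every live event has $\Pr(\cE\mid\psi)\le p$. Every completion of $\psi$ avoids all other events.
\end{lemma}
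\begin{proof}
For $r=0$, we have $\Pr(\cE\mid\psi)\le\Pr(\cE_2)\le p$, and $\cE_1$ is avoided if $\cE$ is unmarked. Now let $r=2$. A marked event has no variable set, so its probability is at most $p$. An unmarked event that lost a variable in the first retraction loses all its white variables. Any other unmarked event loses no black variable. In both cases the definition of risk applies. An event outside $L$ is unmarked and keeps all its variables, so it is avoided.
\end{proof}

\paragraph{Analysis of the shattering.}
For $L'\subseteq\cB$, put $F(L')=G[N^{3\nu}(\ell(L'))]$. Call two distinct events \emph{near} if their $H$-distance is at most $2r+2$. Call them \emph{linked} if there are two events, within $H$-distance $r$ of the first and of the second, whose hosts have distance at most $10\nu+1$. Near events are linked. A ball of radius $j$ has at most $d^j+1$ events in $H$ and at most $2\Delta^j$ nodes in $G$. Hence an event is near to at most $d^{2r+2}$ events, and it is linked to at most
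\[
D:=\tfrac{25}{8}\,d^{2r}\,l\,\Delta^{10\nu+1}
\]
events. A \emph{witness} is a tree whose vertices are marked events that are pairwise nonadjacent in $H$. Its edges may be arbitrary pairs of events.

\begin{lemma}\label{lem:anchor}
Each component $X$ of $H[L]$ has a set $I(X)$ of \emph{anchors} with the following properties.
\begin{enumerate}
\item Every event of $X$ is within distance $r+1$ of an anchor in $H[X]$. The anchors are the vertices of a witness whose edges are all near pairs.
\item Let $L'$ be a union of components of $H[L]$. If a component of $F(L')$ hosts $m$ of them, their anchors are the vertices of a witness whose edges are linked pairs, and at most $m-1$ of these pairs are not near.
\end{enumerate}
\end{lemma}
\begin{proof}
The marked events of $X$ are connected by steps of $H$-distance at most $2r+1$. Start with one of them as an anchor. Call a marked event \emph{covered} if it is an anchor or adjacent to one. While $X$ has an uncovered marked event, it has one within distance $2r+1$ of a covered event. That event is near an anchor, and we make it an anchor too. This proves the first claim.

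For the second, note that each $X\subseteq L'$ is hosted within a single component of $F(L')$. The events of $L'$ in such a component are connected by steps between hosts at distance at most $6\nu+1$. For each step, move both events one edge of $H$ towards their closest anchors, unless they are anchors already. Each host moves by at most $2\nu$, so the two anchors are equal or linked. Thus $m-1$ linked pairs join the $m$ trees of the first claim.
\end{proof}

\begin{lemma}\label{lem:trees}
Fix nonnegative weights on the pairs of events, with total weight at most $W\ge1$ at each event. The weight of a tree is the product of its edge weights. If $eWp\le1/2$, then w.h.p.\ every witness with $s$ vertices and weight at least $(3/4)^s$ has $s<s_0$, where $s_0=O(\log n)$.
\end{lemma}
\begin{proof}
There are $s^{s-2}$ trees on $\{1,\dots,s\}$. The embeddings of one of them into $\cB$ have total weight at most $|\cB|W^{s-1}$, and every tree on $s$ events arises $s!$ times. So the trees on $s$ events have total weight at most $|\cB|(eW)^s$. Pairwise nonadjacent events are marked independently, so a given tree is a witness with probability at most $p^s$. By Markov's inequality, a witness with $s$ vertices and weight at least $(3/4)^s$ exists with probability at most $|\cB|(2/3)^s$. Now sum over $s\ge s_0$.
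\end{proof}

Put $M=2s_0d^{r+1}$. If a component of $F(L')$ hosts fewer than $s_0$ anchors, then it hosts at most $M$ events of $L'$. It is also covered by fewer than $s_0$ balls of radius $3\nu+2\nu(r+1)$. Both (a) and (b) imply $ep(d+1)\le1/2$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Give weight $1$ to linked pairs and $0$ to all others. Since $2r\le r+2$, condition (a) gives $eDp\le1/2$. By Lemmas~\ref{lem:anchor} and~\ref{lem:trees}, w.h.p.\ each component of $F(L)$ hosts fewer than $s_0$ anchors. Hence $F(L)$ is shattered, with at most $M$ live events per component.

If $d\le\log^2n$, then $M\le\poly\log n$. Otherwise $pM\le 2s_0/d\le1/4$. In either case Lemma~\ref{lem:post} finds a completion of $\psi$ that avoids $L$. By Lemma~\ref{lem:pre}, it avoids all events.
\end{proof}

Under (b), the graph $F(L)$ need not be shattered. We show that it becomes shattered once the components of $H[L]$ of small diameter are removed.

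\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Give weight $1$ to near pairs, $1/D$ to the other linked pairs, and $0$ to the rest. We may take $W=d^{2r+2}+1\le\frac54d^{2r+2}$, so $eWp\le1/2$. Assume the conclusion of Lemma~\ref{lem:trees}. Then every component of $H[L]$ has at most $M\le\poly\log n$ events.

Let $k=17\lceil\log D\rceil=O(\log\log n)$, and let $L'$ be any union of components of diameter greater than $k$. An anchor is within distance $r+1$ of at most $2r+3\le7$ events of a shortest path, so each such component has more than $k/7$ anchors. If a component of $F(L')$ hosts $s$ anchors, the witness of Lemma~\ref{lem:anchor} therefore has weight at least $D^{-7s/k}\ge(3/4)^s$. Thus $s<s_0$, and $F(L')$ is shattered with at most $M$ events of $L'$ per component.

\emph{Detecting long components.} For each $j=1,\dots,\lceil\log M\rceil+1$, run $\Theta(\log n)$ parallel copies of the following trial. Each live event draws a bit that is $1$ with probability $2^{-j}$. It computes the OR of the bits within distance $k$ in $H[L]$, and the OR within distance $k+1$, and it raises an alarm if they differ. Afterwards all alarms are flooded for $4k$ steps in $H[L]$.

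No alarm is raised in a component of diameter at most $k$. In a component of diameter at most $4k$, either all events hear an alarm or none does. In a component of larger diameter, every event $\cE$ has an event $\cE'$ at distance exactly $2k+1$. Let the ball of radius $k$ around $\cE$ have $u$ events, and take $j$ with $1/4<u2^{-j}\le1/2$. The OR over this ball is $1$ with probability between $1/5$ and $1/2$. It is independent of the OR over the ball of radius $k$ around $\cE'$, so the two differ with probability at least $1/5$. In that case two consecutive events on a shortest path from $\cE$ to $\cE'$ have different values, and the one with value $0$ raises an alarm. So $\cE$ hears an alarm w.h.p.

\emph{Solving the components.} Different components of $H[L]$ share no variables. The alarmed ones form a set $L'$ as above, and Lemma~\ref{lem:post} solves them. On the others, run $\Theta(\log n)$ parallel executions of the procedure of Lemma~\ref{lem:MT}. W.h.p.\ every component has a successful execution. These components have diameter at most $4k$, so $O(k)$ batches of \textsc{Or} tell their variables which executions failed. They adopt the first successful one. Any remaining variables are set arbitrarily, and Lemma~\ref{lem:pre} completes the proof.
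\end{proof}

\section{Post-shattering in CONGEST}\label{sec:post}

This section proves Theorem~\ref{thm:amp} and derives the following lemma. Its second alternative is essentially the criterion of the existential LLL.

\begin{lemma}\label{lem:post}
In a testable LLL, let $\psi$ be a partial assignment and $L$ a set of events with $\Pr(\cE\mid\psi)\le p$. Suppose that $F(L)$ is shattered and that each of its components hosts at most $M$ events of $L$, for a known $M$. Suppose also that
\begin{enumerate}
\item[(i)] $pM\le1/4$, or
\item[(ii)] $M\le\poly\log n$ and $ep(d+1)\le1-\varepsilon$ for a constant $\varepsilon>0$.
\end{enumerate}
Then a completion of $\psi$ that avoids all events of $L$ can be found w.h.p.\ in $\pll$ rounds.
\end{lemma}

\subsection{Decomposing Shattered Graphs}

A \emph{decomposition with separation $k$} partitions the nodes into colored clusters such that distinct clusters of the same color have distance greater than $k$. Each cluster has a rooted communication tree, which contains the cluster and may pass through other nodes.

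\begin{theorem}[{\cite[Theorem 3.4]{MU21}}]\label{thm:MU}
Consider a graph with at most $N$ nodes whose identifiers come from a space of size exponential in $N$ and fit in a message. A decomposition with separation $k$ and $O(\log N)$ colors can be computed deterministically in $\poly(k,\log N)$ CONGEST rounds. Its trees have diameter $O(k\log^3N)$, and each edge lies in $\poly\log N$ of them.
\end{theorem}

When the degrees are large, shattered components have too many nodes for this theorem. We apply it to a small skeleton.

\begin{lemma}\label{lem:ND}
A decomposition of a shattered graph $F$ with separation $k$ and $O(\log\log n)$ colors can be computed w.h.p.\ in $\poly(k,\log\log n)$ rounds. Its trees have diameter $\poly(k,\log\log n)$, each edge lies in $\pll$ of them, and each component has $\poly\log n$ clusters.
\end{lemma}
\begin{proof}
\emph{Centers.} We use the sparsification familiar from ruling set algorithms \cite{GV07,KP12}. Let $\rho\ge1$ be the radius of the covering balls, and call two nodes \emph{close} if their distance is at most $2\rho$. Let $\alpha$ be a large constant times $\log n$, and put $D_i=4\alpha^2n^{2^{-i}}$. We maintain a set $S$, initially $V(F)$. After $i$ steps, every member of $S$ is close to at most $D_i$ members.

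In the next step, sample each member with probability $\alpha/\sqrt{D_i}$. Remove the unsampled members that are close to a sampled one, which takes one flooded bit. W.h.p.\ each unsampled survivor was close to at most $\sqrt{D_i}$ members. A sampled survivor is close only to sampled survivors, and by a Chernoff bound there are w.h.p.\ at most $2\alpha\sqrt{D_i}=D_{i+1}$ of these. So the invariant is kept.

After $\lceil\log\log n\rceil$ steps, call the members of $S$ \emph{centers}. Each covering ball contains at most $8\alpha^2$ centers, so each component has at most $m=\poly\log n$ of them, where we take $m\ge2$. Every node is within distance $\rho'=2\rho\lceil\log\log n\rceil$ of a center. It joins a closest one along a BFS forest.

\emph{Skeleton.} Put $k'=k+2\rho'$ and $t^*=(2\lceil\log m\rceil+1)k'$. Run $\Theta(\log n)$ parallel trials of the following process, a relative of the clustering in \cite{LS93}. Each center draws a label from $\{1,\dots,m^3\}$. Minimum labels are flooded for $t^*$ steps, and in each step every node records where its current minimum came from. For each $t\le t^*$, every center then follows these records back from step $t$. This selects a path of length at most $t$ to a center that has the smallest label within distance $t$. All paths are traced together in reverse time, with one bit per trial, edge, and step.

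Let $F'$ consist of the centers and the selected paths. Its components have $\poly(k,\log n)$ nodes. They have at most $\poly\log n$ nodes if $k\le\poly\log n$, which we may assume because the components of $F$ have diameter $\poly\log n$.

Let $u$ and $v$ be centers at distance at most $k'$. For some $0\le i\le\lceil\log m\rceil$, the ball $N^{(2i+2)k'}(u)$ has at most twice as many centers as $N^{2ik'}(u)$. The balls of radius $(2i+1)k'$ around $u$ and around $v$ both lie between these two. With probability at least $1/4$, the labels in the outer ball are distinct and the smallest lies in the inner ball. Then $u$ and $v$ select paths to the same center. So w.h.p.\ $\dist_{F'}(u,v)\le2t^*$ for all such pairs.

\emph{Clusters.} Apply Theorem~\ref{thm:MU} to the components of $F'$, with separation $2t^*$ and $\log n\le N\le\poly\log n$. Put each node of $F$ in the cluster of its center, and attach the BFS trees to the communication trees. (A node may then play two roles in one tree.) Nodes at distance at most $k$ have centers at distance at most $k'$ in $F$, and hence at most $2t^*$ in $F'$. So they lie in the same cluster or have different colors.
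\end{proof}

\subsection{A Tournament}

Suppose that we can draw independent \emph{candidates} $x$ from a fixed distribution. For each candidate we can draw independent \emph{observations} $Z\ge0$ with an unknown mean $m(x)$. Assume that, for an integer $c\ge1$ and every candidate,
\begin{equation}\label{eq:mgf}
\E[e^{\theta Z}\mid x]\le\exp\big((\theta+c\theta^2)\,m(x)\big)\qquad\text{for all }|\theta|\le1/c.
\end{equation}
Put $\mu=\E\,m(x)$ and $\bar m(x)=\min\{m(x),1\}$.

\begin{lemma}\label{lem:tour}
Let $h\ge1$ be an integer and $0<\eta\le1$. There is a knockout tournament on $2^h$ candidates, with $h$ levels and at most $4ch2^h$ parallel observations per level, whose winner $w$ satisfies
\[
\E\,e^{\lambda\bar m(w)}\le\exp\big(\lambda e^{2\eta}\mu\big).
\]
Here $\lambda\ge\eta2^h/e$ depends only on $h$ and $\eta$.
\end{lemma}
\begin{proof}
Put $\gamma=\eta/h$, $\theta=\gamma/(2c)$, and $\lambda_i=\eta\,(2/(1+\gamma))^i$. On level $i=1,\dots,h$, the $2^{h-i+1}$ survivors are paired in a fixed order. Each is observed $n_i=\lceil\lambda_i/\theta\rceil\le2ch2^i$ times. If the observations of a pair $x,x'$ have sums $S,S'$, then $x'$ wins with probability
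\[
\frac{e^{-2\theta S'}}{e^{-2\theta S}+e^{-2\theta S'}}\le\frac12\,e^{\theta(S-S')},
\]
and otherwise $x$ wins. The rule is symmetric, and the inequality is AM--GM.

Fix the pair, with $a=\bar m(x)\le b=\bar m(x')$. We claim that
\begin{equation}\label{eq:match}
\E\,e^{\lambda_i\bar m(\text{winner})}\le e^{\lambda_{i-1}(a+b)}.
\end{equation}
If $b-a\le\gamma(a+b)$, then $\lambda_ib\le\lambda_i(1+\gamma)(a+b)/2=\lambda_{i-1}(a+b)$, so \eqref{eq:match} holds whoever wins.

Otherwise $a<b\le1$, so $m(x)=a$ and $m(x')\ge b$. By \eqref{eq:mgf} for $\theta$ and $-\theta$, the probability $\pi$ that $x'$ wins satisfies
\[
\pi\le\tfrac12\exp\Big(n_i\theta\big(-(b-a)+\tfrac{\gamma}{2}(a+b)\big)\Big)\le\frac y2,
\qquad\text{where } y=e^{-\lambda_i(b-a)/2}\le 1.
\]
The left side of \eqref{eq:match} equals $e^{\lambda_i(a+b)/2}\big((1-\pi)y+\pi/y\big)$. The last factor increases with $\pi$, so it is at most $(1-y/2)y+1/2=1-(1-y)^2/2\le1$. Since $\lambda_i/2\le\lambda_{i-1}$, the claim follows.

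Let $w_i$ be a winner of level $i$, let $w_0$ be a fresh candidate, and put $A_i=\E\,e^{\lambda_i\bar m(w_i)}$. The two players of a match are independent, so \eqref{eq:match} gives $A_i\le A_{i-1}^2$. By convexity, $A_0\le1+(e^\eta-1)\mu\le\exp(\eta e^\eta\mu)$. Hence $A_h\le\exp(2^h\eta e^\eta\mu)$. The lemma follows with $\lambda=\lambda_h\ge\eta2^he^{-\eta}$.
\end{proof}

\subsection{Amplification}

\begin{proof}[Proof of Theorem~\ref{thm:amp}]
Let $c=O(\log\log n)$ bound the number of colors in Lemma~\ref{lem:ND}. We apply that lemma twice, and we analyze one component of $F$.

\emph{Blocks.} The first decomposition has separation $2T$. Call its clusters \emph{blocks}, and let $\beta$ bound the diameters of their trees. Each block elects one member as its representative. Let $Y_B$ be the indicator that some node of block $B$ rejects. It depends only on the seeds in $N^T(B)$, which lie within distance $R=T+\beta$ of the representative.

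Fix the seeds of any set of nodes to any values, and draw the other seeds independently. Let $Z$ be the sum of $Y_B$ over any family of blocks, and let $Z_i$ be the part from blocks of color $i$. The terms of $Z_i$ are independent, since their sets $N^T(B)$ are disjoint. H\"older's inequality, used as in \cite{Jan04}, gives for $|\theta|\le1/c$
\begin{equation}\label{eq:tails}
\E\,e^{\theta Z}\le\prod_{i=1}^c\big(\E\,e^{c\theta Z_i}\big)^{1/c}
\le\exp\Big(\frac{e^{c\theta}-1}{c}\,\E Z\Big)\le\exp\big((\theta+c\theta^2)\E Z\big).
\end{equation}

\emph{Fixing the seeds.} The second decomposition has separation $4R$. From now on, clusters and colors refer to this one. For a cluster $C$, let $Z_C$ be the sum of $Y_B$ over the blocks whose representatives lie in $N^R(C)$. This sum includes every $Y_B$ that depends on a seed of $C$, and it depends only on seeds in $N^{2R}(C)$. The sets $N^{2R}(C)$ are disjoint for clusters of the same color.

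Put $\eta=1/(4c)$, and choose $h$ with $2^h=\Theta(\eta^{-2}\log n)$ for a large enough constant. In phase $j=1,\dots,c$, every cluster $C$ of color $j$ runs the tournament of Lemma~\ref{lem:tour}. A candidate is a fresh choice of seeds for $C$. An observation is the value of $Z_C$ when $C$ uses the candidate, earlier colors use their fixed seeds, and later colors use fresh seeds. Condition \eqref{eq:mgf} holds by \eqref{eq:tails}. The cluster fixes its seeds to the winner $w_C$. Given the earlier phases, the tournaments of a phase are independent, because they read disjoint sets of seeds.

\emph{Correctness.} Let $\Phi_j$ be the expectation of $\sum_BY_B$ over the seeds that are unfixed after phase $j$. Then $\Phi_0\le1/4$. Write $m_C$, $\bar m_C$, and $\mu_C$ for the quantities of the tournament of $C$. With sums over the clusters of color $j$,
\[
\Phi_{j-1}=\Psi+\sum_C\mu_C\qquad\text{and}\qquad\Phi_j=\Psi+\sum_Cm_C(w_C),
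\]
where $\Psi\ge0$ is the contribution of the blocks that appear in none of these $Z_C$. Lemma~\ref{lem:tour}, independence, and Markov's inequality give
\[
\Pr\Big(\sum_C\bar m_C(w_C)>e^{2\eta}\sum_C\mu_C+\eta\Big)\le e^{-\lambda\eta}\le\exp(-\eta^22^h/e).
\]
So w.h.p.\ this event occurs in no phase and no component.

We now show by induction that $\Phi_j\le e^{2\eta j}(1/4+j\eta)$. The bound for $j-1$ gives
\[
\Psi+\sum_C\bar m_C(w_C)\le e^{2\eta}\Phi_{j-1}+\eta\le e^{2\eta j}\big(\tfrac14+j\eta\big)\le\frac{\sqrt e}{2}<1.
\]
In particular each $\bar m_C(w_C)$ is less than $1$ and thus equals $m_C(w_C)$. The left side is therefore $\Phi_j$, which completes the induction. After phase $c$ all seeds are fixed. So $\Phi_c$ is an integer less than $1$, and no node rejects.

\emph{Implementation.} Every node stores its own part of each candidate, and candidates are referred to by their indices. A tournament level needs $4ch2^h=\log n\cdot\pll$ evaluations of the experiment. All clusters of the color share these evaluations, so they take $\tau\cdot\pll$ rounds. The values $Y_B$ reach the representatives by a bitwise OR on the trees of the blocks. They are summed along a BFS forest of depth $R$ into $C$, and then along the tree of $C$. Each sum has $O(\log\log n)$ bits, since a component has $\poly\log n$ blocks. The root decides the matches and broadcasts the results. In each of these steps an edge carries $\log n\cdot\pll$ bits, and the trees have depth $\poly(T,\log\log n)$. There are $ch=O((\log\log n)^2)$ levels in total, which gives the stated time.
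\end{proof}

\subsection{The Resampling Experiment}

We use the parallel algorithm of Moser and Tardos, which in each iteration resamples the variables of a maximal independent set of violated events. Their analysis \cite[Theorem 1.3 and its proof]{MT10}, with $x(\cE)=1/(d+1)$, gives the following. On $M$ events with $ep(d+1)\le1-\varepsilon$, the probability that more than $J$ iterations are needed is at most $M(1-\varepsilon)^J$.

\begin{lemma}\label{lem:MT}
Let $M\ge2$ and let $\varepsilon>0$ be a constant. Suppose that $e(d+1)\Pr(\cE\mid\psi)\le1-\varepsilon$ for all $\cE\in L$. There is a randomized procedure that sets the unset variables of $L$ using $O(\log^3M)$ \textsc{Test} and \textsc{Or} operations. For any union $X$ of components of $H[L]$ with $|X|\le M$, it leaves an event of $X$ violated with probability at most $1/(4M)$.
\end{lemma}
\begin{proof}
Treat the variables set by $\psi$ as constant random variables. Run $J=O(\log M)$ iterations, where $M(1-\varepsilon)^J\le1/(8M)$. It remains to compute each maximal independent set with failure probability at most $1/(8MJ)$ on $X$.

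We use a bitwise version of Luby's algorithm. Two \textsc{Or} operations let events signal their neighbors. In a phase, every undecided violated event becomes a contender and draws a string of $b=O(\log M)$ random bits. For $i=1,\dots,b$, the contenders whose $i$-th bit is $1$ send a signal. Those whose $i$-th bit is $0$ withdraw if they hear one. The remaining contenders join the set, and they and their neighbors become decided.

Except with probability $M^22^{-b}$, all strings in $X$ are distinct, and the phase has the same outcome as with infinite strings. The events that join are then independent. They include every event whose string is larger than those of all its undecided neighbors. Removing these local maxima and their neighbors deletes at least half of the edges in expectation \cite{MRSZ11}. So $O(\log M)$ phases suffice.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:post}]
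We first compute short IDs. Decompose $F=F(L)$ with separation $4\nu$, and number the nodes of each cluster using subtree sizes in its tree. A component has at most $\Delta^{O(1)}\poly\log n$ nodes. So the color and number of a host, together with an index in $\{1,\dots,l\}$, take $O(\log(\Delta l\log n))$ bits. The hosts of $L$ and of its variables lie in $N^\nu(\ell(L))$. Any path of length at most $4\nu$ between two of them therefore lies in $F$, and the IDs are unique within distance $4\nu$ in $G$. Batches of operations are now available on $L$.

In case (i), the experiment samples every unset variable of $L$ once. In case (ii), it runs the procedure of Lemma~\ref{lem:MT}. The seed of a node is all the randomness of the events and variables it hosts. A node rejects if it hosts an event of $L$ that holds at the end. The expected number of rejecting nodes in a component is at most $pM\le1/4$ in case (i), and at most $M\cdot1/(4M)$ in case (ii).

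The result of an operation at a node depends only on inputs within distance $\nu$ in $F$. Hence the radius and the batch cost are both $\pll$, and Theorem~\ref{thm:amp} applies. One more execution with the seeds it returns gives values that avoid $L$. Any other unset variables are set arbitrarily.
\end{proof}

\section{Applications: Sampling and Domatic Partitions}\label{sec:app}

\begin{corollary}\label{cor:app}
In a graph of minimum degree $\delta$ and maximum degree $\Delta\ge2$, both known to the nodes, the following can be computed w.h.p.\ in $\pll$ CONGEST rounds.
\begin{enumerate}
\item For any $q\le1$ with $q\delta\ge208\ln\Delta$, a set $S$ in which every node $v$ has between $q\deg(v)/2$ and $4q\deg(v)$ neighbors.
\item A partition of the nodes into $\Omega(\delta/\log\Delta)$ dominating sets.
\end{enumerate}
\end{corollary}

Part 1 is the degree-bounded sampling problem of \cite{HMP24}, whose CONGEST criterion requires $q\delta=\Omega(\log\Delta\cdot\log\log n)$. The bound on its risk follows their argument.

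\begin{proof}
Both LLLs below have $\nu=1$, $l=2$, and $d=\Delta^2$. So condition (a) of Theorem~\ref{thm:main} holds if $p\le\Delta^{-25}$. Their variables have $O(\log\log n)$ bits, so they are freely testable.

\emph{Part 1.} Each node is black, meaning in $S$, with probability $q$. Let $X_v$ be the number of black neighbors of $v$, and put $\mu_v=q\deg(v)$. The bad event is $X_v\notin[\mu_v/2,4\mu_v]$, and its associated event is $X_v\notin[\mu_v/2,2\mu_v]$. By Chernoff bounds, the latter has probability at most $e^{-\mu_v/8}+e^{-\mu_v/3}\le\Delta^{-25}$.

Consider a permitted retraction from an assignment that avoids the associated event. For $X_v>4\mu_v$, more than $2\mu_v$ retracted variables must become black, which has probability at most $e^{-\mu_v/3}$. If no black variable was retracted, then $X_v\ge\mu_v/2$ is certain. If all white variables were retracted, then $X_v$ stochastically dominates a fresh sample, so $X_v<\mu_v/2$ has probability at most $e^{-\mu_v/8}$. The risk is therefore at most $\Delta^{-25}$.

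\emph{Part 2.} If $\delta<1248\ln\Delta$, a single part suffices. Otherwise we divide the nodes into $g$ groups and two sides, so that every node has at least $\delta/(12g)$ neighbors on each side of each group. If $\delta\le\log^2n$, take $g=1$ and use part 1 with $q=1/6$. If $\delta>\log^2n$, take $g=\lfloor\delta/\log^2n\rfloor$; then uniformly random groups and sides work w.h.p.

Give each group $k=\lfloor\delta/(312g\ln\Delta)\rfloor$ parts, and note that $1\le k=O(\log^2n)$. Each node picks a uniformly random part of its group. Let $\cE_{v,i}$ be the event that some part contains no neighbor of $v$ on side $i$. Its probability is at most $gk\,e^{-\delta/(12gk)}\le\Delta^{-25}$. The events $\cE_{v,1}\cap\cE_{v,2}$ form a disjoint variable set LLL, and avoiding them makes all $gk=\Omega(\delta/\log\Delta)$ parts dominating.
\end{proof}

\section{A Lower Bound for Unstructured LLLs}\label{sec:lower}

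A \emph{test-only} algorithm knows the network, the hosts, the sets $\vbl(\cE)$, and the distributions of the variables. It learns about the events only through \textsc{Test}. In each round, the nodes exchange unbounded messages with their neighbors and then perform $K$ parallel tests. The algorithm of Theorem~\ref{thm:main} is of this kind, apart from one test of the auxiliary events.

\begin{theorem}\label{thm:lower}
For every constant $c\ge1$ and infinitely many $n$, there is a family of freely testable binary LLLs with $\nu=1$, $l=2$, $\Delta\le d\le\poly\log n$, and $p\le d^{-c}$ that has the following property. Any test-only algorithm with $K\le\log^cn$ that solves each member with probability at least $1-1/n$ needs $\Omega\big((\log n/\log\log n)^{1/3}\big)$ rounds.
\end{theorem}

The events require consecutive hidden sums along a cycle to be close. Expansion prevents the tests from revealing a common shift of these sums.

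\begin{proof}
\emph{The instances.} Let $X$ be an $n$-node $D$-regular graph with $D=\Theta(\log^{c+3}n)$ even, girth $\Omega(\log n/\log\log n)$, and all eigenvalues but the largest at most $2\sqrt D$ in absolute value. The graphs $X^{P,Q}$ of \cite{LPS88} qualify, for primes $P\equiv1\pmod4$ and $Q\equiv1\pmod{4P}$ with $\log Q=\Theta(P^{1/(c+3)})$. Such $Q$ exist for all large $P$ by the Siegel--Walfisz theorem. Since $D$ is even, $X$ has a 2-factor. Orient its cycles, and let $u^+$ be the successor of $u$. Neighborhoods and distances below refer to $X$. The network is $G=X^2$.

Each node $w$ hosts a uniform variable $x_w\in\{\pm1\}$. Draw independent standard Gaussians $g_{u,w}$ for all $w\in N(u)$, and $\xi_u(y)$ for all assignments $y$ to $N(u)\cup N(u^+)$. Put $\sigma=1/\log n$. Node $u$ hosts the event
\[
\big|S_u(x)-S_{u^+}(x)+\sigma\xi_u(x)\big|>\lambda,\qquad\text{where } S_u(x)=\frac1{\sqrt D}\sum_{w\in N(u)}g_{u,w}x_w
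\]
and $\xi_u$ reads only the relevant coordinates of $x$. We may take $d=4D^2$.

With probability at least $1-1/n$, every $u$ has $\sum_wg_{u,w}^2\le2D$, and $\sigma|\xi_u(y)|>1$ holds for at most a $1/n$ fraction of the $y$. This follows from the $\chi^2$ tail bound and Markov's inequality. Hoeffding's inequality then bounds each event probability by $2e^{-(\lambda-1)^2/8}+1/n$. This is at most $d^{-c}$ for a suitable $\lambda=\Theta(\sqrt{\log\log n})$. These instances form the family.

Suppose an algorithm takes $1\le T\le\log^{1/3}n$ rounds. Fix its random bits so that it solves the random instance with probability at least $1-2/n$. Let $x^1,\dots,x^{KT}$ be the tested assignments, let $x^*$ be the output, and put $Z_u=S_u(x^*)$. The tests and the output touch at most $n(KT+1)$ values of $\xi$, and each is a fresh Gaussian when first touched. So all of them are at most $1/\sigma$ in absolute value, except with probability $1/n$. Therefore
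\begin{equation}\label{eq:lip}
\Pr\big(|Z_u-Z_{u^+}|\le\lambda+1\text{ for all }u\big)\ge1-3/n.
\end{equation}

\emph{The sum $Z_v$ remains uncertain.} Information travels at most four hops of $X$ per round. The \emph{cone} of $v$ consists of the tests at nodes $u$ in rounds $i$ with $\dist(u,v)\le4(T-i)+1$. The earlier answers in the cone determine the values used in each of its tests, and all its answers determine $x^*$ on $N(v)$.

For every distinct test in the cone, reveal the real number $S_u(x^j)-S_{u^+}(x^j)+\sigma\xi_u(x^j)$. This is an adaptively chosen linear measurement $\langle a,g\rangle$ with fresh Gaussian noise. Given all these numbers, $g$ is Gaussian with inverse covariance matrix $A=I+\sigma^{-2}\sum aa^\top$, and $Z_v=\langle b,g\rangle$ for a known vector $b$. So $Z_v$ is conditionally Gaussian. By Cauchy--Schwarz, its conditional variance satisfies
\[
V_v=b^\top A^{-1}b\ge\frac{\langle b,z\rangle^2}{z^\top Az}\qquad\text{for every }z\ne0.
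\]

Let $U_v$ be the segment of $m=8T+1$ consecutive cycle nodes centered at $v$. Set $z_{u,w}=x^*_w/\sqrt D$ for $u\in U_v$, and $z_{u,w}=0$ otherwise. Then $\langle b,z\rangle=1$ and $\|z\|^2=m$. Define $\rho_j(u)=\frac1D\sum_{w\in N(u)}x^j_wx^*_w$. A test of $x^j$ at $u$ has $\langle a,z\rangle=\rho_j(u)-\rho_j(u^+)$ if both $u$ and $u^+$ lie in $U_v$, and $\langle a,z\rangle=0$ if neither does. If exactly one does, then $\dist(u,v)\ge4T$ by the girth bound, and the test is outside the cone. Hence
\[
z^\top Az\le m+\sigma^{-2}\sum_{j=1}^{KT}\sum_{u\in U_v}\big(\rho_j(u)-\rho_j(u^+)\big)^2.
\]
By the eigenvalue bound, $\rho_j$ is within squared Euclidean distance $4n/D$ of a constant vector. Thus $\sum_u(\rho_j(u)-\rho_j(u^+))^2\le16n/D$, where the sum is over all nodes. Averaged over $v$, the second term above is at most $16mKT/(\sigma^2D)\le m/2$. So in every outcome, at least half of the nodes $v$ have $V_v\ge1/(2m)$. In particular, some fixed node $v$ has $V_v\ge1/(2m)$ with probability at least $1/2$.

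\emph{Conclusion.} Let $v'$ be the node $9T$ steps after $v$ on its cycle. By the girth bound, $\dist(v,v')=9T$. Both $Z_v$ and the revealed numbers depend only on the $g_{u,w}$ and $\xi_u$ with $u\in N^{4T}(v)$, and likewise for $v'$. So they are independent of $Z_{v'}$. The Gaussian tail lower bound gives
\[
\Pr\big(|Z_v-Z_{v'}|>9T(\lambda+1)\big)\ge\exp\big(-O(\lambda^2T^2m)\big)=\exp\big(-O(T^3\log\log n)\big).
\]
By \eqref{eq:lip}, this probability is at most $3/n$. Therefore $T^3=\Omega(\log n/\log\log n)$.
\end{proof}

\end{document}
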